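\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\field}{\Bbbk}
\newcommand{\Cat}{\mathcal{B}_{i,j}^{\lambda}}

\title{A short proof of the basis theorem for free Baxter algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aguiar and Moreira described the free Baxter algebra on one generator by means
of decorated trees, together with the variants in which the generator is
idempotent, the operator is quasi-idempotent, or both. We give a short proof of
their theorem. It covers the four cases, for any weight and over any commutative
ring. We observe that each Baxter algebra determines a new Baxter operator on a
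certain free product. Iterating from the zero algebra, we obtain Baxter algebras
in which the trees are visibly independent. The product of trees inherits its
associativity from them.
\end{abstract}

\maketitle

\section{Introduction}

Fix a scalar $\lambda$. An associative algebra $A$ with a linear endomorphism
$\gamma$ is called a \emph{Baxter algebra} (or \emph{Rota--Baxter algebra}) of
weight $\lambda$ when
\begin{equation}\label{E:rb}
\gamma(a)\gamma(b)=\gamma(a\ast b),\qquad\text{where}\quad
a\ast b=\gamma(a)b+a\gamma(b)+\lambda ab .
\end{equation}
This identity, which goes back to Baxter~\cite{B}, allows one to remove any
product of two values of $\gamma$ from an expression. The problem posed by the
free algebra is to show that the expressions that remain are linearly
independent.

Rota~\cite{R} and Cartier~\cite{Ca} solved the problem for commutative algebras,
and Ebrahimi-Fard and Guo~\cite{EG,EG2} for associative ones. Aguiar and
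Moreira~\cite{AM} treated four cases together: the generator may or may not be
idempotent, and the operator may or may not satisfy $\gamma^2=-\lambda\gamma$.
In each case they define a product and an operator on the span of a set of
decorated trees. Their main theorem~\cite[Proposition~2.4]{AM} states that the
result is the free algebra of the given kind. This is the theorem that we prove
(Proposition~\ref{P:main}).

The earlier proofs known to us follow three routes. In~\cite{AM,EG,EG2}, the
associativity of the recursive product is verified by an induction over triples
of basis elements. Bokut, Chen, and Qiu~\cite{BCQ} set up a monomial order and a
Composition-Diamond lemma for algebras with operators, and then resolve the
ambiguities; see also~\cite{GGSZ}. Ebrahimi-Fard, Gracia-Bond\'{\i}a, and
Patras~\cite{EGP} follow Rota and compare leading monomials in an algebra of
sequences. Their argument is for nonzero weight over a field of characteristic
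zero, with no further relation on the generator or the operator.

Our proof is closest to the last of these, since it also separates the basis
elements in a model. The difference is in the model, which is built so that no
comparison of monomials is needed. Let $P$ be the algebra spanned by the powers
of the generator. When no relation is imposed on the operator, the recursive
product on the span $B$ of the trees says that $B$ is the free product
$P\sqcup(B,\ast)$. This is circular, and the inductive proofs have to untangle
the circle. We put an \emph{arbitrary} Baxter algebra $A$ in place of $B$ on the
right-hand side. The algebra
\[
A'=P\sqcup(A,\ast)
\]
is then associative from the outset, and a one-line computation makes it a
Baxter algebra. In the sequence $0,\,0',\,0'',\dots$ each term sees one more
level of the trees, and from that term on every tree evaluates to itself. There
is no induction over triples, no monomial order, and no ambiguity to resolve.
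Quasi-idempotent operators cost a few more lines.

The passage from $A$ to $A'$ is modeled on Lambek's fixed point lemma~\cite{L}.
We have not seen it applied to Baxter algebras. The other ingredients are known.
The bracket notation is that of~\cite{EG}, the evaluation map of
Lemma~\ref{L:eval} appears in~\cite{AM,EG}, and the two facts recalled in
Section~\ref{S:standard} are classical. We prove all of them.

Section~\ref{S:words} sets up the objects, Sections~\ref{S:standard}
and~\ref{S:tower} construct the models, and Section~\ref{S:universal} deduces
the theorem. In Section~\ref{S:series} we read off the generating series.

\subsection*{Notation}
The scalars form a commutative ring $\field$ with $1$, and $\lambda\in\field$ is
arbitrary. Algebras need not have a unit. The symbol $\ast$ always denotes the
operation in~\eqref{E:rb}, formed with the product and the operator at hand.

\section{The free Baxter algebras}

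Fix $i,j\in\{2,\infty\}$. The \emph{objects} of the category $\Cat$ are the
triples $(A,x,\gamma)$ in which $(A,\gamma)$ is a Baxter algebra of weight
$\lambda$ and $x\in A$, subject to
\[
x^2=x\quad\text{if } i=2,\qquad\qquad
\gamma^2=-\lambda\gamma\quad\text{if } j=2 .
\]
Morphisms are the linear maps that preserve the product, the operator, and the
distinguished element. We call this element $x$ in every object.

Let $P=x\field[x]$ if $i=\infty$, and let $P=\field x$ with $x^2=x$ if $i=2$.
The distinct \emph{powers} $x^n$, $n\ge1$, are a basis of $P$. For each object
$A$ there is a morphism of algebras $P\to A$ that sends $x$ to $x$.

\subsection{Words and decorated trees}\label{S:words}

Let $W_0=\emptyset$. Let $W_{d+1}$ be the set of nonempty finite sequences in
which powers alternate with symbols $[u]$, $u\in W_d$. These symbols are called
\emph{brackets}, and the terms of a sequence are its \emph{letters}. The sets
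$W_d$ increase with $d$, and the elements of their union are the \emph{words}.

A word is \emph{open} if one of its letters is a power, that is, if it is not a
single bracket. When $j=\infty$, every word is \emph{admissible}. When $j=2$, a
word is admissible if $u$ is open for each bracket $[u]$ that occurs in it, at
any depth.

\begin{definition}\label{D:B}
Let $B$ be the free $\field$-module on the admissible words. Define a linear map
$\beta\colon B\to B$ on words by
\[
\beta(w)=\begin{cases}
-\lambda w & \text{if $j=2$ and $w$ is a single bracket,}\\
[w] & \text{otherwise.}
\end{cases}
\]
Define a bilinear product $\diamond$ as follows. If $u=u_0p$ has last letter $p$
and $v=qv_0$ has first letter $q$, then
\[
u\diamond v=u_0\,(p\diamond q)\,v_0 ,
\]
where $u_0$ and $v_0$ may be empty. Here $p\diamond q$ is the concatenation $pq$
if one letter is a power and the other a bracket, it is the product in $P$ if
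both are powers, and
\begin{equation}\label{E:rec}
[a]\diamond[b]=\beta(a\ast b)
=\beta\bigl([a]\diamond b+a\diamond[b]+\lambda\,a\diamond b\bigr).
\end{equation}
\end{definition}

The recursion stops because each product on the right of~\eqref{E:rec} involves
fewer pairs of brackets than the one on the left. The values of $\beta$ are
combinations of admissible brackets, so $u\diamond v$ lies in $B$.

\begin{remark}\label{R:trees}
The triple $(B,x,\beta)$ is that of~\cite[Definition~2.2]{AM}, written on a
line. In the rooted planar trees of~\cite{AM}, each internal node has two or
more children, of which only the first and last may be leaves. Angles and
internal nodes carry positive integers, except that the root may carry $0$.
Angle labels equal $1$ if $i=2$, and node labels are at most $1$ if $j=2$.

Send a leaf to the empty sequence. Send a tree with root label $a$, subtrees
$t_1,\dots,t_n$, and angle labels $k_1,\dots,k_{n-1}$ at the root to
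\[
t_1\,x^{k_1}\,t_2\cdots x^{k_{n-1}}\,t_n
\quad\text{enclosed in $a$ pairs of brackets,}
\]
each $t_r$ being translated in the same way. This is a bijection from the
decorated trees onto the admissible words. It takes their generator to $x$ and
their operator to $\beta$. Their product grafts two trees along a junction where
two subtrees meet. The cases in which one, both, or neither of these subtrees is
a leaf are, in order, our three rules for $p\diamond q$.
\end{remark}

\subsection{Two classical constructions}\label{S:standard}

First, \emph{in a Baxter algebra $(A,\gamma)$ the operation $\ast$ is
associative}. Put $\tilde a=\gamma(a)+\lambda a$, so that
$a\ast b=\gamma(a)b+a\tilde b$. By~\eqref{E:rb} we have
$\widetilde{a\ast b}=\tilde a\tilde b$. Hence $(a\ast b)\ast c$ and
$a\ast(b\ast c)$ both equal
$\gamma(a)\gamma(b)c+\gamma(a)b\tilde c+a\tilde b\tilde c$.

Second, the \emph{free product} of two associative algebras $P$ and $S$ is the
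sum of the alternating tensor products,
\[
P\sqcup S=P\oplus S\oplus(P\otimes S)\oplus(S\otimes P)\oplus
(P\otimes S\otimes P)\oplus\cdots .
\]
Tensors are multiplied by concatenating them, and then multiplying the two
factors at the junction if they belong to the same algebra. This is associative.
Indeed, if the middle one of three tensors has two or more factors, the two
junctions do not interact. If it has just one, both bracketings multiply it with
those of its neighbors that belong to the same associative algebra. Morphisms
from $P$ and $S$ to an associative algebra extend to $P\sqcup S$, factor by
factor.

\subsection{A tower of Baxter algebras}\label{S:tower}

Let $(A,x,\gamma)$ be an object. Let $S$ be the algebra $(A,\ast)$, and write
$[a]$ for the element $a\in A$ when it is regarded as an element of $S$. Thus
$[a][b]=[a\ast b]$. Put
\[
A'=P\sqcup S=J\oplus S ,
\]
where $J$ is the ideal spanned by the tensors with a factor in $P$. The
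identity~\eqref{E:rb} says that $[a]\mapsto\gamma(a)$ is a morphism of algebras
$S\to A$. So there is a morphism of algebras
\[
\pi\colon A'\to A,\qquad \pi(x)=x,\qquad \pi[a]=\gamma(a).
\]
Define a linear map $\gamma'\colon A'\to S\subseteq A'$ by
\begin{equation}\label{E:gamma}
\gamma'(u)=[\pi u].
\end{equation}
If $j=2$, use this formula only on $J$, and let $\gamma'$ act on $S$ as the
scalar $-\lambda$.

\begin{lemma}\label{L:key}
The triple $(A',x,\gamma')$ is an object, and $\pi$ is a morphism of objects.
\end{lemma}

\begin{proof}
Where~\eqref{E:gamma} applies, $\pi\gamma'(u)=\pi[\pi u]=\gamma(\pi u)$. If
$j=2$, then also $\pi\gamma'[a]=-\lambda\gamma(a)=\gamma^2(a)=\gamma(\pi[a])$.
Thus $\pi\gamma'=\gamma\pi$, and so $\pi$ preserves $\ast$. Therefore
\[
\gamma'(u)\gamma'(v)=[\pi u][\pi v]=[\pi u\ast\pi v]=[\pi(u\ast v)]
=\gamma'(u\ast v).
\]
This is valid for all $u,v$ if $j=\infty$. If $j=2$, it is valid for
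$u,v\in J$, because then $u\ast v\in J$.

Suppose that $j=2$ and $u\in S$. The terms $\gamma'(u)v$ and $\lambda uv$
cancel, so $u\ast v=u\gamma'(v)\in S$ and
$\gamma'(u\ast v)=-\lambda u\gamma'(v)=\gamma'(u)\gamma'(v)$. The case $v\in S$
is symmetric. Moreover $\gamma'\gamma'=-\lambda\gamma'$, since $\gamma'$ takes
values in $S$. Finally, if $i=2$, then $x^2=x$ holds in $P$.
\end{proof}

Starting from the zero object, define
\[
A_0=0,\qquad A_{d+1}=A_d' .
\]
If $W_d$ is a basis of $A_d$, then the alternating tensors of powers and
elements $[u]$, $u\in W_d$, are a basis of $A_{d+1}$. These tensors are the
words in $W_{d+1}$. Hence \emph{$W_d$ is a basis of $A_d$ for every $d$}.

\begin{example}
The algebra $A_1$ is $P$ with the zero operator. In $A_2$ one has
$[x][x]=\lambda[x^2]$, and in $A_3$ one has
$[x][x]=[[x]x]+[x[x]]+\lambda[x^2]$.
\end{example}

\subsection{The universal property}\label{S:universal}

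Given an object $(A,x,\gamma)$, let $\varphi_A\colon B\to A$ be the linear map
that evaluates words. It sends a power $x^n$ to $x^n$, a bracket $[u]$ to
$\gamma(\varphi_A u)$, and a word to the product of the images of its letters.

\begin{lemma}\label{L:eval}
The map $\varphi_A$ is the only linear map $B\to A$ that preserves the
distinguished element, the operator, and the product.
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_A$. The equality $\varphi\beta(w)=\gamma\varphi(w)$ holds
by definition when $\beta(w)=[w]$. Otherwise $j=2$ and $w=[u]$, and it follows
from $\gamma^2=-\lambda\gamma$.

We show that $\varphi(u\diamond v)=\varphi(u)\varphi(v)$ by induction on the
total number of pairs of brackets. Only the two letters at the junction matter,
and the claim is clear unless they are brackets $[a]$ and $[b]$. In that case
the induction hypothesis gives $\varphi(a\ast b)=\varphi a\ast\varphi b$, so
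\[
\varphi\bigl([a]\diamond[b]\bigr)=\gamma(\varphi a\ast\varphi b)
=\gamma(\varphi a)\,\gamma(\varphi b)=\varphi[a]\,\varphi[b].
\]
Uniqueness holds because every admissible word is obtained from $x$ by means of
$\diamond$ and $\beta$.
\end{proof}

\begin{lemma}\label{L:self}
If $w\in W_d$ is admissible, then $\varphi_{A_d}(w)=w$.
\end{lemma}

\begin{proof}
There is nothing to prove for $d=0$. Assume the claim for $A=A_d$. In
$A'=A_{d+1}$ a word is the product of its letters, and powers evaluate to
themselves. So it suffices to treat an admissible bracket $[u]$ with $u\in W_d$.
If $j=2$, then $u$ is open and $\varphi_{A'}(u)\in J$. Thus~\eqref{E:gamma}
applies to $\varphi_{A'}(u)$ for either value of $j$. Since
$\pi\varphi_{A'}=\varphi_A$ by Lemmas~\ref{L:key} and~\ref{L:eval},
\[
\varphi_{A'}[u]=\gamma'(\varphi_{A'}u)=[\pi\varphi_{A'}u]=[\varphi_Au]=[u].
\qedhere
\]
\end{proof}

\begin{proposition}[{\cite[Proposition~2.4]{AM}}]\label{P:main}
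Let $\lambda\in\field$ and $i,j\in\{2,\infty\}$. With the product $\diamond$,
the triple $(B,x,\beta)$ is an object of $\Cat$, and it is the initial object.
\end{proposition}

\begin{proof}
A nonzero element of $B$ is a combination of admissible words in $W_d$ for some
$d$. By Lemma~\ref{L:self}, its image in $A_d$ is the same combination of basis
elements, which is nonzero. Hence the map
\[
(\varphi_{A_d})_{d\ge0}\colon B\longrightarrow\prod_{d\ge0}A_d
\]
is injective. By Lemma~\ref{L:eval} it preserves $x$, the operator, and the
product. Associativity, the identity~\eqref{E:rb}, and the relations imposed
when $i=2$ or $j=2$ hold in every $A_d$, so they hold in $B$. Thus $B$ is an
object, and Lemma~\ref{L:eval} says that it is initial.
\end{proof}

\begin{remark}
One may replace $P$ by any algebra with a basis, the powers by the elements of
that basis, and the distinguished element by a morphism $P\to A$. The proof is
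unchanged. It then yields the free Baxter algebra on the algebra $P$, as
in~\cite{EG}, and its quasi-idempotent version.
\end{remark}

\section{Generating series}\label{S:series}

The series found in~\cite[Section~3.3]{AM} through bijections with lattice paths
can be read directly from the words. For the enumeration of such words by
functional equations, see Guo and Sit~\cite{GS}.

Give a word the weight $X^nY^m$, where $n$ is the sum of the exponents in it and
$m$ is its number of pairs of brackets. For the corresponding tree, $n$ and $m$
are the sums of the angle labels and of the node labels. Put
\[
c=\begin{cases}X&\text{if } i=2,\\ X/(1-X)&\text{if } i=\infty,\end{cases}
\qquad
e=\begin{cases}Y&\text{if } j=2,\\ Y/(1-Y)&\text{if } j=\infty,\end{cases}
\]
and let $C(m)$ denote the $m$-th Catalan number.

\begin{proposition}[\cite{AM}]
The generating series of the basis of $B$ is
\[
c+\sum_{m\ge1}C(m)\,e^mc^m(1+c)^{m+1}.
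\]
\end{proposition}

\begin{proof}
Let $s$ be the series of the admissible brackets. By alternation, the open
admissible words have series $o=c(1+s)^2/(1-cs)$. A bracket is an open word
enclosed once if $j=2$, and one or more times if $j=\infty$, so $s=eo$. For
$K=(1+s)/(1-cs)$ these equations give
\[
1+o+s=(1+c)K,\qquad K-1=\frac{(1+c)s}{1-cs}=ec(1+c)K^2 .
\]
The second is the Catalan equation, so
$K=\sum_{m\ge0}C(m)\bigl(ec(1+c)\bigr)^m$. The series sought is
$o+s=(1+c)K-1$.
\end{proof}

In particular, for $j=2$ and $n\ge m\ge1$, the component of bidegree $(n,m)$ has
rank $C(m)\binom{m+1}{n-m}$ if $i=2$, and $C(m)\binom{n+m}{n-m}$ if $i=\infty$.

\end{document}
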